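\documentclass[runningheads]{llncs}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{xspace}
\usepackage{hyperref}

\newcommand{\msc}{\textsc{MSC}\xspace}
\newcommand{\mkcs}{\textsc{M$k$CS}\xspace}
\newcommand{\cost}{\mathrm{cost}}
\newcommand{\Nl}{N^{\mathit{left}}}

\begin{document}
\title{A Simple Approximation Scheme for Minimum Sum Coloring of Chordal Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{A Simple Scheme for Min. Sum Coloring of Chordal Graphs}
\institute{}
\maketitle

\begin{abstract}
DeHaan and Friggstad proved that weighted minimum sum coloring has a $(1.796+\epsilon)$-approximation on chordal graphs. We give a short, self-contained proof that needs neither their configuration LP nor their geometric rounding. The same proof yields a deterministic $(1+\epsilon)$-approximation.
\end{abstract}

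\section{Introduction}

This paper is about the following problem, which goes back to Kubicka \cite{Kubicka}.
\begin{definition}
An instance of weighted \textsc{Minimum Sum Coloring} (\msc) is a graph $G=(V,E)$ on $n$ vertices with rational weights $w_v\geq 0$. A \emph{coloring} is a map $\phi:V\to\{1,2,\ldots\}$ that gives adjacent vertices different values. We seek a coloring that minimizes $\cost(\phi)=\sum_{v\in V}w_v\,\phi(v)$, and we denote the minimum by $OPT$.
\end{definition}
In scheduling terms, vertices are unit jobs, edges are conflicts, and the cost is the total weighted completion time.

Our graphs are \emph{chordal}, meaning that all their induced cycles are triangles. This class lies between interval graphs and perfect graphs. \msc is NP-hard already on interval graphs \cite{Szkaliczki,Marx}. Let $\mu^\star\approx 3.591$ be the root of $\mu\ln\mu=\mu+1$. Gandhi et al.\ \cite{GHKS} obtained the ratio $\mu^\star$ on perfect graphs, and Halld\'orsson, Kortsarz, and Shachnai \cite{HKS} obtained $\mu^\star/2$ on interval graphs; see Table~\ref{table:results}.

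\begin{table}
\centering
\def\arraystretch{1.3}
\caption{Approximation ratios for \msc.}
\label{table:results}
\begin{tabular}{|c|c|c|}
\hline
 & Earlier work & This paper \\ \hline
Perfect graphs & $3.591$ \cite{GHKS} & \\ \hline
Chordal graphs & $1.796+\epsilon$ \cite{DF} & $\mathbf{1+\epsilon}$ \\ \hline
Interval graphs & $1.796$ \cite{HKS} & $\mathbf{1+\epsilon}$ \\ \hline
Planar graphs & $1+\epsilon$ \cite{HK} & \\ \hline
\end{tabular}
\end{table}

The main theorem of DeHaan and Friggstad \cite[Theorem 1]{DF} is a polynomial-time $(\mu^\star/2+\epsilon)$-approximation for weighted \msc on chordal graphs, for every constant $\epsilon>0$. We know of no other proof of it and of no later improvement. We give a simpler proof, which establishes more.

\begin{theorem}\label{thm:main}
For every fixed integer $m\geq 8$, weighted \msc on chordal graphs has a deterministic polynomial-time $(1+9/m)$-approximation.
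\end{theorem}

The single choice $m=12$ gives the ratio $7/4<\mu^\star/2$, and so proves their theorem for all $\epsilon$ at once. Letting $m$ grow gives a polynomial-time approximation scheme (PTAS).

The reader should be aware of a conflict with the literature. In \cite{DF}, \msc is described as APX-hard on interval graphs, and hence on chordal graphs. That claim is quoted from earlier work, not proved there, and by Theorem~\ref{thm:main} it cannot hold unless $\mathrm{P}=\mathrm{NP}$. The results of \cite{Szkaliczki,Marx} assert NP-completeness, which is consistent with a PTAS. To our knowledge the stronger claim is attributed to a thesis of Gonen \cite{Gonen}. We could not consult it, so we cannot say how the discrepancy arose.

\medskip
\noindent{\bf Organization}\\
After an overview of the method, Section~\ref{sec:lp} proves Theorem~\ref{thm:main} using one dynamic programming subroutine. Section~\ref{sec:dp} supplies that subroutine.

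\subsection{Our Techniques}

The proof in \cite{DF} first builds a PTAS for the maximum $k$-colorable subgraph problem (\mkcs) from a dynamic program and a small LP. This PTAS serves as an approximate separation oracle for the dual of an exponential-size configuration LP. A primal solution is recovered through the ellipsoid method and binary search, and is then rounded along a randomly shifted geometric sequence.

We apply a dynamic program and a small LP to \msc directly, which makes all the later stages unnecessary. For a suitable constant $k$, the dynamic program handles the first $k$ colors and the LP handles the rest.

We quote only one fact about chordal graphs (see \cite{Golumbic}). In polynomial time their vertices can be ordered so that, for every $v$, the set $\Nl(v)$ of neighbors preceding $v$ is a clique. Fix such a \emph{perfect elimination ordering}, and call the members of $\Nl(v)$ the \emph{left neighbors} of $v$.

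Throughout, $\delta=1/m$ and $w(S)=\sum_{v\in S}w_v$. For the analysis only, fix an optimal coloring $\phi^*$ with colors in $\{1,\ldots,n\}$, and let
\[ H_k=\{v\in V:\phi^*(v)>k\}. \]

\medskip
\noindent{\bf The Small Colors}\\
Raising every color of a coloring by $k$ frees the colors $1,\ldots,k$. We can make the best possible use of them.

\begin{lemma}\label{lem:dp}
Let $k\geq1$ be a fixed integer. Given a coloring $\psi$, we can find in polynomial time a cheapest coloring $\phi$ subject to $\phi(v)\in\{1,\ldots,k\}\cup\{k+\psi(v)\}$ for all $v\in V$.
\end{lemma}

\noindent{\bf The Large Colors}\\
We therefore want a coloring $\psi$ that is good on the unknown set $H_k$. An LP assigns the vertices to blocks of $k$ colors, and each vertex draws its block independently. If the blocks are slightly enlarged, a vertex rarely finds its block full. When it does, it falls back on an old coloring $\sigma$, spread over a sparse set of reserved colors.

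\begin{lemma}\label{lem:round}
Let $k$ be a fixed positive multiple of $m^5$. Given a coloring $\sigma$, we can find in deterministic polynomial time a coloring $\psi$ of $G$ with
\[ \sum_{v\in H_k}w_v\,\psi(v)\;\leq\;(1+\delta)^2\sum_{v\in H_k}w_v\,\bigl(\phi^*(v)+k\bigr)+\delta\cdot\cost(\sigma). \]
\end{lemma}

Each lemma loses about $k\cdot w(H_k)$, and averaging gives a constant $k$ for which this is at most $\delta\cdot OPT$. The old coloring enters only with coefficient $\delta$, so we can start from a trivial one and repeat.

\medskip
\noindent{\bf Sources of the Ideas}\\
The LP constraints on left neighbors, and their rounding by independent sampling and Chebyshev's inequality, are adapted from the \mkcs algorithm in \cite[Section 3]{DF}. Lemma~\ref{lem:dp} is a version with color costs of the dynamic program of Yannakakis and Gavril \cite{YG}. Drawing time slots independently from an LP solution \cite{SS} and stretching time to make room for exceptional jobs \cite{Afrati} are familiar in scheduling. Cutting at a point beyond which little weight remains is in the spirit of the breakpoints of Halld\'orsson and Kortsarz \cite{HK}. Our contribution is the way these ideas are combined. We use no result of these papers as a black box.

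\section{An LP-Based Approximation Scheme for \msc}\label{sec:lp}

\subsection{The Block LP}

For $0\leq j<n$, \emph{block} $j$ consists of the colors $jk+1,\ldots,(j+1)k$. The variable $x_{v,j}$ says that $v$ takes its color from block $j$.
\begin{alignat}{2}
\text{\bf minimize:}\quad & \sum_{v\in V}\sum_{j=0}^{n-1} w_v\cdot jk\cdot x_{v,j} && \tag{{\bf BLOCK-LP}}\label{lp}\\
\text{\bf subject to:}\quad & \sum_{j=0}^{n-1}x_{v,j}=1 && \forall~v\in V \label{assign}\\
& \sum_{u\in\Nl(v)}x_{u,j}\leq k \qquad && \forall~v\in V,~0\leq j<n \label{load}\\
& x\geq 0 && \notag
\end{alignat}
This LP has polynomial size. Putting each $v$ in the block that contains $\phi^*(v)$ is feasible, because $\phi^*$ is injective on the clique $\Nl(v)$. In this solution each vertex $v$ pays at most $w_v\,\phi^*(v)$. The vertices outside $H_k$ pay nothing, since \emph{block $0$ is free}. So the optimal LP value satisfies
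\begin{equation}\label{eq:lp}
OPT_{LP}\leq\sum_{v\in H_k}w_v\,\phi^*(v).
\end{equation}

\subsection{Rounding the LP}

\begin{proof}[of Lemma~\ref{lem:round}]
Call the multiples of $m+1$ \emph{reserved}. Split the other positive integers, in increasing order, into \emph{palettes} $P_0,P_1,\ldots$ of $(1+\delta)k$ colors each. The $i$-th unreserved color is $i+\lfloor (i-1)/m\rfloor\leq(1+\delta)i$, so every color in $P_j$ is at most $(1+\delta)^2(j+1)k$.

Let $x$ be an optimal solution of \ref{lp}. Each vertex $v$ independently draws an index $J_v$ with ${\bf Pr}[J_v=j]=x_{v,j}$. Call $v$ \emph{crowded} if at least $(1+\delta)k$ of its left neighbors $u$ have $J_u=J_v$. Color the vertices from left to right:
\begin{itemize}
\item If $v$ is crowded, let $\psi(v)=(m+1)\,\sigma(v)$.
\item Otherwise, let $\psi(v)$ be the least color of $P_{J_v}$ not used by a left neighbor.
\end{itemize}
In the second case a color is available, since fewer than $|P_{J_v}|$ left neighbors use that palette. The crowded vertices alone use reserved colors, and adjacent ones differ under $\sigma$. Hence $\psi$ is a coloring.

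Define
\[ Z=(1+\delta)^2\sum_{v\in V}w_v\,kJ_v\;+\;(m+1)\sum_{v\text{ crowded}}w_v\,\sigma(v). \]
All terms of $Z$ are nonnegative, so in every outcome
\begin{equation}\label{eq:psi}
\sum_{v\in H_k}w_v\,\psi(v)\leq Z+(1+\delta)^2\,k\,w(H_k).
\end{equation}

Given $J_v=j$, the number of left neighbors of $v$ that draw $j$ is a sum of independent indicators. By \eqref{load} its mean is at most $k$, and therefore so is its variance. Chebyshev's inequality gives
\[ {\bf Pr}[v\text{ is crowded}]\leq\frac{k}{(\delta k)^2}=\frac{m^2}{k}\leq\delta^3. \]
As $(m+1)\delta^3\leq\delta$, we obtain
\begin{equation}\label{eq:Z}
{\bf E}[Z]\leq(1+\delta)^2\,OPT_{LP}+\delta\cdot\cost(\sigma).
\end{equation}
By \eqref{eq:lp}, \eqref{eq:psi} and \eqref{eq:Z}, any outcome with $Z\leq{\bf E}[Z]$ satisfies the lemma.

The method of conditional expectations finds such an outcome. Indeed, $Z$ does not involve $\phi^*$, and we can compute ${\bf E}[Z]$ exactly: the probability that $v$ is crowded given $J_v=j$ is the sum of the coefficients of $z^i$, for $i\geq(1+\delta)k$, in
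\[ \prod_{u\in\Nl(v)}(1-x_{u,j}+x_{u,j}z). \]
Conditioning on the value of some $J_u$ just replaces $(x_{u,j})_j$ by a unit vector in this computation. So we can fix the indices one at a time without ever increasing the conditional expectation of $Z$. \qed
\end{proof}

\subsection{The Algorithm and Analysis}

The algorithm tries every cutoff $k$ in the set $K=\{2^i m^5: 0\leq i<2m\}$.

\begin{algorithm}[H]
\caption{SumColor($G,w,m$)}\label{alg:msc}
\begin{algorithmic}
\State let $\sigma$ give the vertices the distinct colors $1,\ldots,n$
\For{$1+\lceil\log_2 n\rceil$ rounds}
  \For{$k\in K$}
    \State apply Lemma~\ref{lem:round} to $k$ and $\sigma$ to get $\psi_k$
    \State apply Lemma~\ref{lem:dp} to $k$ and $\psi_k$ to get $\phi_k$
  \EndFor
  \State $\sigma\gets$ the cheapest of the colorings $\phi_k$, $k\in K$
\EndFor
\State \Return $\sigma$
\end{algorithmic}
\end{algorithm}

\begin{proof}[of Theorem~\ref{thm:main}]
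The set $K$ depends only on $m$. If all colors are at most $M\geq n$ before a round, they are $O_m(M)$ after it, so colors always have $O_m(\log n)$ bits. Thus Algorithm~\ref{alg:msc} runs in polynomial time.

Since the members of $K$ double at each step,
\[ \sum_{k\in K}k\,w(H_k)=\sum_{v\in V}w_v\sum_{k\in K:\;k<\phi^*(v)}k\;\leq\;\sum_{v\in V}w_v\cdot2\phi^*(v)=2\cdot OPT. \]
As $|K|=2m$, some $k\in K$ has $k\,w(H_k)\leq\delta\cdot OPT$. Fix this $k$.

Consider a round that starts with the coloring $\sigma$. Using $\phi^*$ outside $H_k$ and $k+\psi_k$ on $H_k$ gives a coloring, since the first part has colors at most $k$ and the second has colors above $k$. It is one of the candidates in Lemma~\ref{lem:dp}. Together with Lemma~\ref{lem:round}, this shows
\begin{align*}
\cost(\phi_k)&\leq\sum_{v\notin H_k}w_v\,\phi^*(v)+\sum_{v\in H_k}w_v\,\bigl(k+\psi_k(v)\bigr)\\
&\leq(1+\delta)^2\,OPT+\bigl(1+(1+\delta)^2\bigr)\,k\,w(H_k)+\delta\cdot\cost(\sigma)\\
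&\leq(1+6\delta)\,OPT+\delta\cdot\cost(\sigma),
\end{align*}
where the last step uses $(1+\delta)^2\leq1+3\delta\leq 2$.

The initial coloring costs at most $n\,w(V)\leq n\cdot OPT$. Since $\delta\leq1/8$, we have $1+6\delta+\delta(1+8\delta)\leq1+8\delta$. By induction, after $t$ rounds
\[ \cost(\sigma)\leq(1+8\delta+\delta^t n)\,OPT. \]
For $t=1+\lceil\log_2n\rceil$ we have $\delta^tn\leq\delta$, so the output costs at most $(1+9\delta)\,OPT$. \qed
\end{proof}

\section{Optimizing the First \texorpdfstring{$k$}{k} Colors in Chordal Graphs}\label{sec:dp}

\begin{proof}[of Lemma~\ref{lem:dp}]
Call a coloring of an induced subgraph \emph{admissible} if each of its vertices $v$ has a color in $\{1,\ldots,k\}\cup\{k+\psi(v)\}$. A clique has at most $(n+1)^k$ admissible colorings, because each is determined by which vertex, if any, receives each of the colors $1,\ldots,k$.

Form a rooted forest on $V$ in which the parent of a vertex is its last left neighbor. The roots are the vertices with no left neighbor. If $u$ is a child of $v$, then $\Nl(u)$ is a clique whose last vertex is $v$, so
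\begin{equation}\label{eq:child}
\Nl(u)\subseteq\Nl(v)\cup\{v\}.
\end{equation}
Let $D_v$ consist of $v$ and its descendants. By \eqref{eq:child} and induction from the leaves, all left neighbors of vertices of $D_v$ lie in $D_v\cup\Nl(v)$.

For an admissible coloring $f$ of $\Nl(v)$, let $A(v,f)$ be the least cost incurred on $D_v$ by an admissible extension of $f$ to $D_v\cup\Nl(v)$. Then
\[ A(v,f)=\min_g\Bigl(w_v\,g(v)+\sum_{u\text{ child of }v}A\bigl(u,\,g|_{\Nl(u)}\bigr)\Bigr), \]
where $g$ ranges over the admissible extensions of $f$ to $\Nl(v)\cup\{v\}$. There are at most $k+1$ of these, and $g(v)=k+\psi(v)$ always gives one. To justify the recurrence, note that being a coloring only requires each vertex to differ from its left neighbors. For the vertices of $D_u$, this requirement involves only $D_u$ and the set $\Nl(u)$, which $g$ has already colored by \eqref{eq:child}. So once $g$ is chosen, the disjoint sets $D_u$ can be optimized independently.

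The table has at most $n(n+1)^k$ entries, and we fill it from the leaves up. The optimal cost is the sum of $A(r,\emptyset)$ over all roots $r$, and following the minimizing choices recovers the coloring. \qed
\end{proof}

\section{Conclusion}

Algorithm~\ref{alg:msc} reaches the ratio $1+\epsilon$ in time $n^{2^{O(1/\epsilon)}}$ times a polynomial in the input length. The exponent is enormous even for $m=12$, so the gain over \cite{DF} is in the proof and the ratio, not in speed. Can the exponent be made polynomial in $1/\epsilon$?

Both lemmas rely on left neighborhoods being cliques. Some such structure is needed, since bipartite graphs admit no PTAS for \msc unless $\mathrm{P}=\mathrm{NP}$ \cite{BK}. In particular, our method does not settle the question raised in \cite{DF} of improving on the ratio $\mu^\star$ for perfect graphs.

\end{document}
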